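# Bosonic Interference Channel Capacity to Within a Constant Gap

Claude

*Autonomous unpublished manuscript*

**Abstract**

The two-user bosonic interference channel is the quantum model of crosstalk between two optical links. Its known capacity results assume that the transmitters send coherent states. We allow arbitrary quantum codewords and arbitrary measurements. For the lossless channel we determine the sum capacity to within a universal constant, for every coupling ratio and every pair of energy constraints. A Han-Kobayashi scheme with squeezed states achieves it, and can beat every coherent-state code by an unbounded number of bits. The converse combines the entropy cancellation of Etkin, Tse and Wang with a reflection symmetry between noise levels above and below the vacuum. For lossy channels we determine the whole capacity region to within a gap that depends only on the loss and the background noise. A loss of 3 dB or more gives a gap below 5.5 bits per user.

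## 1 Introduction

Crosstalk arises whenever two optical links share a fiber, a coupler or an aperture. It is usually analyzed under two restrictions:

- each transmitter emits laser light, that is, coherent states;
- each receiver measures one symbol at a time by homodyne or heterodyne detection.

Together these turn the problem into a classical Gaussian interference channel. Etkin, Tse and Wang [1] found the capacity region of that channel to within one bit. Their scheme is a Han-Kobayashi scheme [2] whose private signal reaches the other receiver at the noise level. Their converse introduces a noisy copy of each interfering signal, whose entropy enters the two users' rate bounds with opposite signs and cancels.

Physics imposes neither restriction, so one may ask how far this answer is from the true limit. For a single lossy link, coherent states are optimal [3]. For the multiple access channel, Yen and Shapiro [4] showed that they achieve the sum capacity, although squeezing can raise an individual rate. The bosonic interference channel was studied by Guha, Savov and Wilde [5], who obtained Han-Kobayashi regions and strong-interference results for coherent-state encoding. General quantum inner and outer bounds appear in [6, 7]. We know of no earlier constant-gap characterization with unrestricted transmitters.

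The classical converse meets two obstacles. A quantum signal cannot be copied. Moreover, a lossless channel has no noise of its own: all the noise comes from the transmitted states, so the transmitters choose its shape.

In this paper we overcome both obstacles and find the sum capacity of the lossless channel to within a constant. The symmetric case shows what changes. Let $\mathsf{SNR}$ and $\mathsf{INR}$ be the mean numbers of signal and interference photons received, and let $\alpha=\log\mathsf{INR}/\log\mathsf{SNR}$. The capacity per user is approximately $d(\alpha)\log\mathsf{SNR}$, where

$$
d(\alpha)=\begin{cases}
1-\alpha & 0\le\alpha\le 1/3\\
(1+\alpha)/2 & 1/3\le\alpha\le 1/2\\
1-\alpha/2 & 1/2\le\alpha\le 1\\
\alpha/2 & \alpha\ge 1.
\end{cases}\tag{1}
$$

This exceeds the classical curve of [1] for $1/3<\alpha<2/3$ and for $\alpha>2$. At $\alpha=1/2$ it equals $3/4$ instead of $1/2$.

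We also show that loss removes this advantage. Once a fixed fraction of the light is lost, the classical region is within a constant of the whole quantum capacity region.

Section 2 gives the model. Section 3 treats the lossless channel and Section 4 the lossy one. Section 5 explains the choice of squeezing and states what remains open.

Logarithms are to base 2. For an $n$-mode system $A$, $s(A)$ denotes its von Neumann entropy divided by $n$. We write $g(x)=(x+1)\log(x+1)-x\log x$, and use $g(1)=2$ and $\log(1+x)\le g(x)\le\log(e(1+x))$.

## 2 Model

Transmitter $k$ controls a mode $a_k$, and receiver $i$ obtains the mode

$$
b_i=h_{i1}a_1+h_{i2}a_2+\sqrt{\lambda_i}\,e_i,\qquad \lambda_i=1-|h_{i1}|^2-|h_{i2}|^2. \tag{2}
$$

The matrix $(h_{ik})$ is a contraction. The environment mode $e_i$ is independent of the inputs and thermal, with mean photon number $K_i$.

The messages $m_1,m_2$ are independent and uniform. Transmitter $k$ maps $m_k$ to any state of its $n$ input modes $A_k$, possibly entangled across channel uses. The mean photon number, averaged over messages, is at most $nN_k$. Receiver $i$ applies any measurement to its $n$ output modes $B_i$. No entanglement is shared in advance.

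The capacity region is the closure of the set of rate pairs achievable with vanishing average error probability. Its largest sum rate is $C_{\rm sum}$. We put $M_k=N_k+1$.

Let $A^{(t)}$ be the system $A$ after independent $\mathcal{CN}(0,t)$ displacements of its modes, and define

$$f_A(t)=s(A^{(t)}).$$

Let $\mathcal L_\tau A$ be $A$ after pure loss with transmissivity $\tau$. We use four known facts about systems of finite energy.

**(a) Maximum entropy.** If $A$ has at most $N$ photons per mode on average, after subtraction of its mean amplitude, then $s(A)\le g(N)$.

**(b) Entropy gain.** Let $E$ be independent of $A$. Let $C=\sqrt\tau A+\sqrt{1-\tau}E$ if $\tau\le1$, and $C=\sqrt\tau A+\sqrt{\tau-1}E^\dagger$ if $\tau>1$. The quantum entropy power inequality [8, 9, 10] states that $2^{s(C)}\ge\tau2^{s(A)}+|1-\tau|2^{s(E)}$. In particular,

$$s(C)\ge s(A)+\log\tau .$$

**(c) Displacements.** A random displacement raises entropy by exactly the Holevo information that the displaced state carries about it. This increase is nonnegative and obeys data processing, as exploited in [8, 10]. Suppose $C$ is a linear combination of independent systems in which $A$ has power gain $\kappa$. A displacement of $C$ can then be produced by displacing $A$, and it raises $s(C)$ by no more than it raises $s(A)$. Applying this to $A^{(u)}$ gives

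$$f_C(\kappa U)-f_C(\kappa u)\le f_A(U)-f_A(u),\qquad 0\le u\le U.$$

**(d) One photon of noise.** $A^{(1)}$ is a mixture of coherent states $|X\rangle$, where $X$ is distributed as the heterodyne outcome of $A$. If $A$ has $N$ photons per mode, $X$ has power $N+1$ per mode.

In the converses we start from Fano's inequality and the Holevo bound, which give $R_i\le s(B_i)-s(B_i|m_i)+o(1)$. We omit the $o(1)$ terms.

## 3 Lossless Bosonic Interference Channel

### 3.1 Sum capacity

When $\lambda_1=\lambda_2=0$, phase shifts at the terminals reduce (2) to a beam splitter:

$$
B_1=\sqrt\eta A_1+\sqrt{\bar\eta}A_2,\qquad B_2=\sqrt\eta A_2-\sqrt{\bar\eta}A_1,\qquad \bar\eta=1-\eta .
$$

We assume $0<\eta<1$, put $\gamma=\eta/\bar\eta$, and label the users so that $M_1\le M_2$. Interference is weak if $\gamma\ge1$ and strong if $\gamma<1$. Define

$$
\Phi=\begin{cases}
\max\Big\{M_2,\ \min(M_1,\gamma)\min(M_2,\gamma),\ \min\big(\gamma M_1,\,M_1M_2/\gamma\big)\Big\} & \gamma\ge1\\[4pt]
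\max\Big\{\gamma M_2,\ \min\big(M_1,\,1+\gamma M_1M_2\big)\Big\} & \gamma<1.
\end{cases}\tag{3}
$$

***Theorem 1.*** *For all $\eta$, $N_1$ and $N_2$,*

$$\log\Phi-8\le C_{\rm sum}\le\log\Phi+13 .$$

The constants are not optimized. Section 3.2 proves the lower bound, and Sections 3.3 to 3.5 prove the upper bound.

### 3.2 A squeezed-state communication scheme

If user 1 sends vacuum, user 2 achieves $\log(1+\eta N_2)\ge\log(\eta M_2)$ with coherent states and heterodyne detection. This is within one bit of the first term in either line of (3).

It also settles the case $M_1<3$. There $\Phi\le3M_2$ if $\gamma\ge1$, and $\Phi\le\max(\gamma M_2,3)$ if $\gamma<1$, so the shortfall is at most $\log 6$. From now on let $M_1\ge3$.

Normalize the quadratures $q,p$ so that the vacuum has variance 1 in each. Transmitter $k$ displaces a squeezed state with variances $(1/\sigma_k,\sigma_k)$, where $1\le\sigma_k\le M_k$. If the displacements have powers $P_q$ and $P_p$, the energy constraint reads

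$$P_q+P_p+\sigma_k+1/\sigma_k\le4M_k-2 .$$

A total displacement power of $2M_k$ is therefore allowed. All codebooks below are real Gaussian.

**Weak interference.** Both users take the same $\sigma$. Each receiver undoes the squeezing and heterodynes. This yields two independent real Gaussian interference channels, with noise variance $2/\sigma$ in $q$ and $2\sigma$ in $p$. Since $\eta\ge1/2$, we have $\eta/(2+\eta)\ge1/5$.

To reach the second term of (3), take $\sigma=1$ and power $P_k=\min(M_k,\gamma)$ in each quadrature. The interference power is at most $\bar\eta\gamma=\eta$. Treating it as noise gives a sum rate of at least $\log(P_1P_2/25)$.

The third term of (3) matters only when it exceeds $M_2$. In that case $\gamma<M_1\le M_2<\gamma M_1$. We choose

$$\sigma=M_2/\gamma\in[1,M_1],$$

and user $k$ spends power $M_k$ in each quadrature.

In the $p$ quadrature the interference power is at most $\bar\eta M_2=\eta\sigma$. Treating it as noise gives a sum rate of at least

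$$\tfrac12\log\frac{M_1M_2}{25\sigma^2}. \tag{4}$$

In the $q$ quadrature, rescale so that the noise variance is 2 and the powers are $\sigma M_k$. Following [1], each user gives power $\gamma$ to a private message and the remainder to a common message. This is possible because $\sigma M_1\ge\gamma$. Each receiver decodes both common messages and then its own private message. The private interference has power $\eta$, so the two private rates add up to at least

$$\log(\gamma/5). \tag{5}$$

The common messages see noise of total power $2+\gamma$. Consider a nonempty set of them, received with power gains $\kappa_k\in\{\eta,\bar\eta\}$. Its multiple access constraint is

$$
\tfrac12\log\Big(1+\frac{\sum_k\kappa_k(\sigma M_k-\gamma)}{2+\gamma}\Big)\ \ge\ \tfrac12\log\frac{\sum_k\kappa_k\sigma M_k}{2+\gamma}.
$$

Now $(2+\gamma)/\eta=\gamma+3+2/\gamma\le6\gamma$ and $\bar\eta=\eta/\gamma$. Hence, at both receivers, the constraint on common message $k$ alone is at least $\frac12\log\frac{\sigma M_k}{6\gamma^2}$. The constraint on the pair is at least $\frac12\log\frac{\sigma M_1}{6\gamma}$. The common rates can therefore add up to at least

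$$
\tfrac12\log\min\Big\{\frac{\sigma^2M_1M_2}{36\gamma^4},\ \frac{\sigma M_1}{6\gamma}\Big\}. \tag{6}
$$

Adding (4), (5) and (6), and using $M_2/\sigma=\gamma$, we obtain

$$
R_1+R_2\ge\log\min\Big\{\frac{M_1M_2}{150\gamma},\ \frac{\gamma M_1}{25\sqrt6}\Big\}.
$$

This is within $\log150<8$ bits of the third term.

**Strong interference.** The second term of (3) matters only when $\gamma M_2\le M_1$. Take $\sigma_k=M_k$, put power $2M_k$ in $q$, and let the receivers homodyne $q$. The noise variances at receivers 1 and 2 are

$$
\frac{\eta}{M_1}+\frac{\bar\eta}{M_2}\le\frac{2\bar\eta}{M_2},
\qquad
\frac{\eta}{M_2}+\frac{\bar\eta}{M_1}\le\frac{2\bar\eta}{M_1}.
$$

So each direct link has signal-to-noise ratio at least $\gamma M_1M_2$. Each cross link has ratio at least $M_1^2\ge\gamma M_1M_2$. If both receivers decode both messages, every pair with $R_k\le\frac12\log(1+\gamma M_1M_2)$ and $R_1+R_2\le\log M_1$ is achievable. This attains the second term and completes the lower bound.

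### 3.3 Elementary upper bounds

Data processing and (a) give $R_k\le s(A_k)\le g(N_k)$. Thus

$$R_1+R_2\le\log(M_1M_2)+2\log e. \tag{7}$$

Next, (a) gives $s(B_1)\le\log\big(e(\eta M_1+\bar\eta M_2)\big)$. By (b), $s(B_1|m_1)\ge s(A_2)+\log\bar\eta\ge R_2+\log\bar\eta$. Combining these, and repeating the argument at receiver 2, we get

$$R_1+R_2\le\log\min\{M_2+\gamma M_1,\ M_1+\gamma M_2\}+\log e. \tag{8}$$

These are the analogues of the single-user and one-sided bounds in [1]. They can be arbitrarily loose, for example when $\alpha<1/2$ in (1).

### 3.4 A new upper bound

We cannot hand a receiver a noisy copy of a quantum signal. We can, however, work with the entropy $f_A(t)$ that such a copy would have. The first lemma relates its values at reciprocal noise levels.

***Lemma 1.*** *For every $A$ and $t>0$, with $\tau=1/(1+t)$,*

$$0\le f_A(t)-s(\mathcal L_\tau A)-\log(1+t)\le2. \tag{9}$$

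*If $A$ is pure, then*

$$|f_A(t)-f_A(1/t)-\log t|\le2. \tag{10}$$

*Proof.* Adding noise $t$ is the same as loss $\tau$ followed by quantum-limited amplification with gain $1+t$ [11]. Fact (b) then gives the left inequality of (9).

For the right inequality, (b) gives

$$f_A(t)\le s\big(\mathcal L_\tau(A^{(t)})\big)+\log(1+t).$$

The system $\mathcal L_\tau(A^{(t)})$ is $\mathcal L_\tau A$ with added noise $\tau t=1-\tau$. The same noise results from adding one photon of noise to the vacuum input of $\mathcal L_\tau$. By (c), this raises the entropy by at most $g(1)=2$.

If $A$ is pure, then $\mathcal L_\tau A$ and $\mathcal L_{1-\tau}A$ are, up to a phase shift, the two halves of a pure state. They therefore have equal entropies. Since $1-\tau=1/(1+1/t)$, applying (9) at $t$ and at $1/t$ gives (10). □

The next lemma is the quantum form of the principle that interference at the noise level costs a bounded number of bits. It holds for every $0<\eta<1$.

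***Lemma 2.*** *Let $C=\sqrt\eta A+\sqrt{\bar\eta}A'$, where $A$ and $A'$ are independent and $A'$ has at most $N'$ photons per mode. If $U\ge(N'+1)/\gamma$, then*

$$s(C)\le f_A(U)+\log\eta+2 .$$

*Proof.* Put $\theta=1/(1+U)$ and $\tau=\theta/\eta$. Then $\tau\le1$, because $U\ge1/\gamma$. By (b),

$$s(C)\le s(\mathcal L_\tau C)-\log\tau .$$

In $\mathcal L_\tau C$, the systems $A$ and $A'$ have power gains $\theta$ and $\tau\bar\eta$. Replace $A'$ by $A'^{(1)}$, which cannot lower the output entropy. By (d), the output is now $\mathcal L_\theta A$ displaced by $\sqrt{\tau\bar\eta}\,X$, where $X$ has power at most $N'+1$.

This displacement can be produced at the vacuum input of $\mathcal L_\theta$, using power at most

$$\frac{\tau\bar\eta(N'+1)}{1-\theta}=\frac{N'+1}{\gamma U}\le1 .$$

By (a) and (c), it raises the entropy by at most 2. Together with (9), this gives

$$s(\mathcal L_\tau C)\le s(\mathcal L_\theta A)+2\le f_A(U)+\log\theta+2 .$$

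The claim follows since $\theta/\tau=\eta$. □

The third lemma bounds the extent to which a transmitter can hide interference inside its own quantum noise.

***Lemma 3.*** *Let $C,A,A'$ be as in Lemma 2, with $A$ pure. For $0\le u\le U$,*

$$s(C)\ge f_A(U)-f_A(u)+f_{A'}(\gamma u)-g(N'+\gamma U)+\log\eta .$$

*Proof.* Noise $\eta t$ on $C$ can be produced by noise $t$ on $A$, or by noise $\gamma t$ on $A'$. Apply (c) through $A$, then (c) through $A'$, then (b):

$$
\begin{aligned}
s(C)&\ge f_C(\eta u)-f_A(u),\\
f_C(\eta u)&\ge f_C(\eta U)-f_{A'}(\gamma U)+f_{A'}(\gamma u),\\
f_C(\eta U)&\ge f_A(U)+\log\eta .
\end{aligned}
$$

The first line uses $f_A(0)=0$. Chain the three lines, and bound $f_{A'}(\gamma U)$ by (a). □

***Theorem 2.*** *Let $M_1\le M_2$. If $\gamma\ge1$, then*

$$C_{\rm sum}\le\log\max\{M_2,\ \gamma^2,\ M_1M_2/\gamma\}+13. \tag{11}$$

*If $\gamma<1$, then*

$$C_{\rm sum}\le\log(1+\gamma M_1M_2)+10. \tag{12}$$

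*Proof.* We may assume that the codewords are pure. To see this, replace each codeword independently by a random pure state from its spectral decomposition. Fix $\xi>0$. By Markov's inequality, both codebooks have energy at most $(1+\xi)nN_k$ with probability at least $\xi^2/(1+\xi)^2$. Some such choice therefore has vanishing error probability. The bounds are continuous in $N_k$, so we can let $\xi\to0$ at the end.

Define

$$
f_k(t)=s\big(A_k^{(t)}\big),\qquad F_k(t)=s\big(A_k^{(t)}\,\big|\,m_k\big),\qquad \chi_k=f_k-F_k .
$$

The function $\chi_k(t)$ is the Holevo information about $m_k$ at noise level $t$. It is nonnegative and nonincreasing in $t$. Averaging (10) over the codewords gives

$$F_k(t)\le F_k(1/t)+\log t+2\qquad\text{for all }t>0. \tag{14}$$

*Weak interference.* Let $\{i,j\}=\{1,2\}$, $U\ge M_j/\gamma$ and $0\le u\le U$. Bound $s(B_i)$ by Lemma 2, and bound $s(B_i|m_i)$ by applying Lemma 3 to each codeword. The minus sign in $B_2$ is a phase shift of $A_1$, which changes neither $f_1$ nor the energy. Since $g(N_j+\gamma U)\le\log(2e\gamma U)$, we get

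$$
R_i\le\chi_i(U)+F_i(u)-f_j(\gamma u)+\log(\gamma U)+c,\qquad c=3+\log e. \tag{15}
$$

Choose

$$U_2=\max(1,M_1/\gamma),\qquad U_1=\max(M_2/\gamma,\ \gamma/U_2).$$

For user 2, take $U=U_2$ and $u=1/U_2\le U_2$. By (14), $F_2(1/U_2)\le F_2(U_2)-\log U_2+2$. Then (15) gives

$$R_2\le f_2(U_2)-f_1(\gamma/U_2)+\log\gamma+c+2. \tag{16}$$

For user 1, take $U=U_1$ and $u=U_2/\gamma$. This is allowed because $U_2\le M_2$. Applying (14) at $t=U_2/\gamma$, we obtain

$$R_1\le\chi_1(U_1)+F_1(\gamma/U_2)-f_2(U_2)+\log(U_1U_2)+c+2. \tag{17}$$

Add (16) and (17). The terms $f_2(U_2)$ cancel, as in the classical argument, and we are left with

$$
R_1+R_2\le\chi_1(U_1)-\chi_1(\gamma/U_2)+\log(\gamma U_1U_2)+2c+4 .
$$

The difference of Holevo informations is at most zero, because $U_1\ge\gamma/U_2$. Finally, $\gamma U_1U_2=\max\{M_2,M_1M_2/\gamma,\gamma^2\}$ and $2c+4<13$. This proves (11).

*Strong interference.* Put $V=\gamma M_1$. The messages are independent, so each receiver may be given the other user's message. In particular, $R_1\le s(B_1|m_2)$.

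Apply Lemma 2 with $A$ a codeword of user 2, with $A'=A_1$, and with $\eta$ and $\bar\eta$ exchanged. Its hypothesis becomes $U\ge\gamma M_1$, so we may take $U=V$. Together with (14), this gives

$$R_1\le F_2(V)+2\le F_2(1/V)+\log V+4. \tag{18}$$

Now let $\tilde B_2$ be $B_2$ with added noise $\eta/V=\bar\eta/M_1$. Since $s(B_2|m_1)\le s(\tilde B_2|m_1)$,

$$
R_2\le\big[s(\tilde B_2|m_1)-s(\tilde B_2|m_1,m_2)\big]+\big[s(\tilde B_2|m_1,m_2)-s(B_2|m_1,m_2)\big].
$$

The added noise can be viewed as noise $1/V$ on $A_2$. By data processing, the first bracket is then at most $\chi_2(1/V)$.

It can also be viewed as noise $1/M_1$ on $A_1$. By (c), (14) and (a), the second bracket is then at most

$$F_1(1/M_1)\le g(N_1+M_1)-\log M_1+2\le\log(2e)+2 .$$

Adding (18) yields

$$
R_1+R_2\le f_2(1/V)+\log V+6+\log(2e)\le\log(1+VM_2)+6+\log(2e^2),
$$

where the last step uses (a). Since $6+\log(2e^2)<10$, this proves (12). □

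### 3.5 The gap between the bounds

Let $\gamma\ge1$. By (7), (8) and (11), $C_{\rm sum}-13$ is at most the logarithm of

$$
\min\Big\{M_1M_2,\ \max(M_2,\gamma M_1),\ \max\big(M_2,\gamma^2,M_1M_2/\gamma\big)\Big\}.
$$

Distributing the minimum over the maxima turns this into

$$
\max\Big\{M_2,\ \min\big(M_1M_2,\gamma M_1,\gamma^2\big),\ \min\big(\gamma M_1,M_1M_2/\gamma\big)\Big\}.
$$

Because $M_1\le M_2$, the middle term equals $\min(M_1,\gamma)\min(M_2,\gamma)$. The expression is therefore $\Phi$.

Let $\gamma<1$. By (8) and (12), $C_{\rm sum}-13$ is at most the logarithm of $\min\{\max(M_1,\gamma M_2),\,1+\gamma M_1M_2\}$, which is at most $\Phi$. This completes the proof of Theorem 1. □

### 3.6 Generalized degrees of freedom

Let $N_1=N_2=N$, $\mathsf{SNR}=\eta N$ and $\mathsf{INR}=\bar\eta N$. By symmetry and time sharing, each user can achieve $C_{\rm sum}/2$. Fix $\alpha$, so that $\gamma=\mathsf{SNR}^{1-\alpha}$, and define

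$$d(\alpha)=\lim_{\mathsf{SNR}\to\infty}\frac{C_{\rm sum}}{2\log\mathsf{SNR}} .$$

For $\alpha\le1$, $N$ is of order $\mathsf{SNR}$, and Theorem 1 gives

$$2d(\alpha)=\max\{1,\ 2-2\alpha,\ \min(2-\alpha,1+\alpha)\}.$$

For $\alpha>1$, $N$ is of order $\mathsf{SNR}^\alpha$, and it gives $2d(\alpha)=\alpha$. These two formulas are (1).

The classical curve saturates at 1 for $\alpha\ge2$, and (1) does not. Under very strong interference, almost all the noise at a receiver is the quantum noise of the other transmitter. That transmitter can squeeze it while still sending its own message.

## 4 Within a Constant of the Capacity Region of the Lossy Channel

We return to the general channel (2), with arbitrary complex gains and $\lambda_i>0$. Coherent states and heterodyne detection give the classical channel

$$
Y_i=h_{i1}X_1+h_{i2}X_2+Z_i,\qquad Z_i\sim\mathcal{CN}(0,1+\lambda_iK_i),\qquad E|X_k|^2\le N_k .
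$$

Its capacity region $\mathcal G$ is contained in the bosonic capacity region. Put

$$\nu_i=\lambda_i(K_i+1),\qquad\delta_i=\log\big(e(2+3/\nu_i)\big).$$

***Theorem 3.*** *If $(R_1,R_2)$ is in the bosonic capacity region, then $\big((R_1-\delta_1)^+,(R_2-\delta_2)^+\big)\in\mathcal G$.*

*Proof.* Add noise $t=3-\lambda_i+\lambda_iK_i$ to $B_i$. This noise can be produced at the thermal input. By (c), it therefore lowers the Holevo information about $m_i$ by at most

$$
g(K_i+t/\lambda_i)-g(K_i)\le\log\frac{e(2K_i+3/\lambda_i)}{K_i+1}\le\delta_i
$$

per mode.

Now write $t=(1-\lambda_i)+(2+\lambda_iK_i)$. The first part is equivalent to one photon of noise on each of $A_1$ and $A_2$. By (d), it replaces $A_k$ by a coherent state $|X_k\rangle$. The vectors $X_1,X_2$ are independent, have powers at most $M_1,M_2$, and are the same for both receivers.

Including the thermal photons and the second part of $t$, the system $B_i^{(t)}$ is a coherent state with random amplitude

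$$h_{i1}X_1+h_{i2}X_2+\sqrt2\,Z_i .$$

It can thus be prepared from the output $Y_i$ of the classical channel with inputs $X_k/\sqrt2$. Hence

$$R_i-\delta_i\le\tfrac1nI(X_i;Y_i),\qquad i=1,2. \tag{19}$$

If $N_1,N_2\ge1$, these inputs satisfy the power constraints, since $M_k/2\le N_k$. The two right-hand sides of (19) then form a point of $\mathcal G$, achieved by coding over blocks of length $n$ and treating interference as noise [12].

If $N_k<1$, then $R_k\le g(1)<\delta_k$, and user $k$ may stay silent. If the other user has $N_i\ge1$, then (19) bounds $R_i-\delta_i$ by its interference-free classical capacity. □

Combining Theorem 3 with the one-bit theorem of [1] gives an explicit region within $\delta_i+1$ bits of capacity for user $i$. If $\lambda_1,\lambda_2\ge1/2$, this gap is below 5.5 bits for all gains, energies and temperatures.

***Remark 1.*** Suppose the channel is lossless and the codewords are coherent states. One photon of added noise then costs at most $g(1)=2$ bits, and the resulting state can be prepared from $Y_i$. Coherent-state codes with arbitrary receivers therefore stay within 2 bits per user of $\mathcal G$. Wherever (1) exceeds the classical curve, the gain over all such codes is unbounded.

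***Remark 2.*** The order $\log(1/\nu_i)$ in Theorem 3 is necessary. Take the beam splitter with $M_1=M_2=\gamma^2$, followed by a loss of $1/\gamma$ at each output. The scheme of Section 3.2 uses $\sigma=\gamma$, so this loss changes its signal and noise powers by bounded factors. It still achieves $3\log\gamma-O(1)$. By [1], the sum capacity of $\mathcal G$ is $2\log\gamma+O(1)$.

## 5 Choosing the Noise Level

In [1], the interference from the private message is set at the level of the noise. Our scheme also uses the reverse rule: the noise in the $p$ quadrature is raised to the level of the interference. This costs little, since that part of $p$ is already occupied. In return, the noise in $q$ falls to $1/\mathsf{INR}$.

In the symmetric weak case, the $q$ quadrature becomes a classical channel with parameters $\mathsf{SNR}\cdot\mathsf{INR}$ and $\mathsf{INR}^2$. Its interference level is $2\alpha/(1+\alpha)$. The classical breakpoints $1/2$ and $2/3$ thus move to $1/3$ and $1/2$, as in (1). Lemma 1 shows that no state can make a substantially better trade: resolution at noise level $1/t$ has to be paid for by entropy at noise level $t$.

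Two questions remain open. For the lossless channel we have determined the sum capacity, but not the other faces of the capacity region. For lossy channels the gap of Theorem 3 grows as the loss tends to zero, and we do not have one approximation that is uniform over all loss levels.
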